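\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\n}{\vec{n}}

\begin{document}

\title{Nikishin systems associated with branched continued fractions\\ with positive coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend to branched continued fractions the theorem of Stieltjes that identifies the continued fractions with positive coefficients with the positive measures on a half-line.
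We show that $m$ sequences are the modified $m$-Stieltjes-Rogers polynomials of a sequence of positive coefficients if and only if they are the moments of a non-degenerate limit of Nikishin systems.
Away from the origin, every such limit is a Nikishin system in the classical sense after a constant change of basis.
No boundedness, periodicity, or growth condition is imposed on the coefficients.
Then, we apply these results to the Meijer G-function weights whose moments are ratios of products of Pochhammer symbols.
Lima asked whether his conditions for positivity of the coefficients make these weights a Nikishin system when there are three or more of them.
We prove that they do, in the sense above, and that the conditions are also necessary.
As a consequence, these weights form an AT-system for every multi-index.
\end{abstract}

\tableofcontents

\section{Introduction and motivation}
A classical theorem of Stieltjes says that a sequence starting with $1$ is the moment sequence of a positive measure on $[0,\infty)$ with infinite support exactly when its generating function is an S-fraction with positive coefficients.
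The subject of this paper is the corresponding statement for the $m$-branched S-fractions of P\'etr\'eolle, Sokal, and Zhu \cite{PSZ}, whose link to multiple orthogonal polynomials was developed by Sokal \cite{Sokal} and Lima \cite{Lima}.

An $m$-branched S-fraction produces $m$ sequences, the modified $m$-Stieltjes-Rogers polynomials of types $0,\dots,m-1$.
When its coefficients are positive, these are the moments of positive measures $\mu_0,\dots,\mu_{m-1}$ on $[0,\infty)$; see \cite[Th.~9.12]{PSZ} and \cite[Cor.~4.6]{Lima}.
This does not say how the measures are related to one another, and it has no converse when $m\geq2$.
The main example in \cite{Lima} has $m=r$, with $\mu_0$ having moments
\begin{equation}
\frac{(a_1)_n\cdots(a_r)_n}{(b_1)_n\cdots(b_s)_n},\qquad s\leq r,
\end{equation}
and with densities given by Meijer G-functions \cite[Th.~8.1]{Lima}.
For $r=2$ these measures form a Nikishin system \cite{VAY,LL1,LL2}, and it is asked in \cite[\S 8.1]{Lima} whether this remains true for $r\geq3$.

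We prove that the Nikishin structure has nothing to do with the hypergeometric form of the moments: it is \emph{equivalent} to the positivity of the coefficients.
The Nikishin systems involved live alternately on the positive and negative half-lines, which meet at $0$ and at $\infty$.
To obtain an exact equivalence we have to allow the masses at these two points that appear when one takes limits, and we call the resulting objects extended Nikishin systems.
On $(0,\infty)$, a constant change of basis turns any of them into a classical Nikishin system.
We show by examples that the origin has to be excluded and that the change of basis is needed.

To the best of our knowledge, the passage from positive coefficients to Nikishin systems was previously known only for special coefficients.
Much of that work is phrased in terms of high-order three-term recurrences and measures on a star, which correspond to our setting through $x=z^{m+1}$.
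Aptekarev, Kalyagin, and Van Iseghem \cite{AKV} obtained orthogonality measures for bounded positive coefficients (see also \cite{AK}).
Aptekarev, Kalyagin, and Saff \cite{AKS} found a formal Nikishin system when the coefficients are a summable perturbation of a constant.
Delvaux and L\'opez Garc\'ia \cite{DL} found a true one for periodic coefficients, and observed that polynomial terms have to be added to the Cauchy transforms unless the coefficients satisfy an ordering condition.
The spectral theory of positive bidiagonal factorisations \cite{BFM1,BFM2,Manas} treats general coefficients and gives measures that are individually positive.
The opposite passage, from classical Nikishin systems to positive coefficients, is known in essence: see L\'opez-Garc\'ia and Mi\~na-D\'iaz \cite{LM} for compact supports and Kozhan \cite{Kozhan} for two measures.
For the Meijer G-function weights with $s=r$, Wolfs \cite[\S 2.1]{Wolfs} proved the AT property, in a different basis and for multi-indices near the diagonal, when the differences $b_j-a_j$ are nonnegative integers or are large compared with the multi-index.

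The paper is organised as follows.

In Section \ref{sec:background}, we collect what we need about branched continued fractions, Stieltjes functions, and Nikishin systems.

In Section \ref{sec:limits}, we study the limits of Nikishin systems.
The key fact is that they are preserved by a cyclic rotation and by adding a positive multiple of one component to an adjacent one.

In Section \ref{sec:BCF}, we observe that one level of a branched continued fraction is the composition of these two operations, and we prove our main results, Theorems \ref{thm:main} and \ref{thm:classical}.

In Section \ref{sec:Meijer}, we answer Lima's question for all $r$ and $s\leq r$ (Theorem \ref{thm:Meijer}).

We close with some remarks on what is left open.

\section{Background}
\label{sec:background}
Throughout the paper $\N=\{0,1,2,\dots\}$, polynomials have real coefficients, and measures are positive unless they are said to be signed.

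\subsection{Branched continued fractions and multiple orthogonal polynomials}
Let $m\geq1$ and $\alpha=(\alpha_{k+m})_{k\in\N}$.
The \textit{modified $m$-Stieltjes-Rogers polynomial} $S_n^{(m;k)}(\alpha)$ is the total weight of the paths in $\N\times\N$ from $(0,0)$ to $((m+1)n+k,k)$ with steps $(1,1)$, of weight $1$, and $(1,-m)$, of weight $\alpha_i$ when taken from height $i$.
The series $g_{-1}=1$ and $g_k(t)=\sum_nS_n^{(m;k)}(\alpha)t^n$, $k\in\N$, satisfy
\begin{equation}
\label{eq:EG}
g_k(t)-g_{k-1}(t)=\alpha_{k+m}\,t\,g_{k+m}(t)\quad\text{for all }k\in\N,
\end{equation}
and $g_0$ is the $m$-branched S-fraction with coefficients $\alpha$.
We use the following two results.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} \cite[Prop.~2.3]{PSZ}.
If formal power series $(h_k)_{k\geq-1}$ with constant term $1$ satisfy \eqref{eq:EG}, then $h_k/h_{-1}=g_k$ for all $k$.
\item\label{B2} \cite[Prop.~4.4]{Lima}.
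Let all the $\alpha_{k+m}$ be nonzero reals and define linear functionals by $v_k[x^n]=S_n^{(m;k)}(\alpha)$ for $0\leq k\leq m-1$.
Then there are monic polynomials $P_n$ of degree $n$ such that $v_k[x^lP_n]$ is zero for $n>ml+k$ and nonzero for $n=ml+k$.
In particular, the functionals $p\mapsto v_k[x^lp]$, with $l\in\N$ and $0\leq k\leq m-1$, are linearly independent.
\end{enumerate}
A sequence $(P_n)$ as in \ref{B2} is called \textit{$m$-orthogonal} with respect to $(v_0,\dots,v_{m-1})$.

Let $\nu_1,\dots,\nu_m$ be measures with finite moments, let $\n\in\N^m$, and let $|\n|$ be the sum of its entries.
The multi-index $\n$ is \textit{normal} if the square matrix with entries $\int y^{i+l}\dd\nu_j(y)$, with rows indexed by $0\leq i<|\n|$ and columns by the pairs $(j,l)$ with $0\leq l<n_j$, is nonsingular.
Then there is a unique monic polynomial $P_{\n}$ of degree $|\n|$ with $\int y^lP_{\n}\,\dd\nu_j=0$ for all $l<n_j$, the type II multiple orthogonal polynomial.
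The system is \textit{perfect} if every multi-index is normal; see \cite[Ch.~23]{Ismail}.

\subsection{Stieltjes functions}
Let $\Omega=\C\setminus(-\infty,0]$.
For a measure $\sigma$ on $[0,\infty)$ we write $\widehat\sigma(x)=\int\dd\sigma(y)/(x+y)$.
A \textit{Stieltjes function} is a function of the form
\begin{equation}
\label{eq:Stieltjes}
f(x)=c+\frac{d}{x}+\widehat\rho(x)=\int_{[0,\infty]}\frac{1+y}{x+y}\,\dd\bar\rho(y),\qquad x\in\Omega,
\end{equation}
where $c,d\geq0$, $\rho$ is a measure on $(0,\infty)$, and $\bar\rho=d\,\delta_0+\rho/(1+y)+c\,\delta_\infty$ has finite mass $f(1)$.
We call $\rho$ the \textit{interior measure} of $f$.
The following facts are standard; see \cite[Chs.~2 and 7]{SSV}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1}
The function $f$ determines $\bar\rho$.
Pointwise limits of Stieltjes functions on $(0,\infty)$ are Stieltjes functions.
Pointwise convergence is equivalent to locally uniform convergence in $\Omega$, and to weak convergence of the measures $\bar\rho$ on $[0,\infty]$.
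A sequence that is bounded at $x=1$ has a convergent subsequence.
\item\label{S2}
If $f\not\equiv0$, then $f$ has no zeros in $\Omega$.
On $(0,\infty)$, $f$ is positive and non-increasing, and $xf(x)$ is non-decreasing.
\end{enumerate}

\begin{lemma}
\label{lem:relation}
Let $f_1,\dots,f_m$ be Stieltjes functions with interior measures $\rho_j$, let $p_1,\dots,p_m$ be polynomials, and consider the signed measure $\nu=\sum_jp_j(-y)\rho_j$.
If $\nu=0$, then $\sum_jp_jf_j$ is a rational function.
If $\sum_jp_jf_j$ is a rational function, then $\nu$ has finite support.
\end{lemma}
\begin{proof}
Let $N\geq\max_j\deg p_j$.
Each $p_j(-y)/(1+y)^N$ is a linear combination of the functions $(1+y)^{-k}$, $0\leq k\leq N$, and
\[
\frac{(1-x)^{-k}-(1+y)^{-k}}{x+y}=\sum_{i=1}^{k}(1-x)^{i-k-1}(1+y)^{-i}.
\]
The right-hand side is integrable in $y$ with respect to every $\rho_j$.
Hence $(1-x)^{-N}\sum_jp_jf_j$ differs by a rational function from $\int(x+y)^{-1}(1+y)^{-N}\dd\nu(y)$.
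This gives the first claim, and the Stieltjes inversion formula gives the second.
\end{proof}

\subsection{Nikishin systems}
Let $\sigma_1,\dots,\sigma_m$ be nonzero measures on $(0,\infty)$, and define
\begin{equation}
\eta_{j,j}=\sigma_j\quad\text{and}\quad\dd\eta_{j,k}(y)=\widehat\eta_{j+1,k}(y)\,\dd\sigma_j(y)\quad\text{for }1\leq j<k\leq m.
\end{equation}
We assume that all the integrals $\widehat\eta_{j,k}$ converge; the generators $\sigma_j$ need not be finite measures.
Then $(\eta_{1,1},\dots,\eta_{1,m})$ is the \textit{Nikishin system} generated by $(\sigma_1,\dots,\sigma_m)$, and we call $(1,\widehat\eta_{1,1},\dots,\widehat\eta_{1,m})$ its \textit{Nikishin vector}.
Reflecting $\sigma_2,\sigma_4,\dots$ in the origin gives, up to signs, the usual construction \cite{Nikishin,FL2} on intervals that alternate between the two half-lines.
We say that the system and its vector are \textit{classical} if every generator has infinite support, and \textit{discrete} if every generator has finite support.

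For a vector of functions $\Psi=(\Psi_0,\dots,\Psi_{m-1})$ and a measure $\sigma$ on $(0,\infty)$, we set
\begin{equation}
\cC[\Psi,\sigma]=\big(1,\widehat{\Psi_0\sigma},\dots,\widehat{\Psi_{m-1}\sigma}\big).
\end{equation}
The Nikishin vector generated by $(\sigma_1,\dots,\sigma_m)$ is then $\cC[\psi,\sigma_1]$, where $\psi$ is the one generated by $(\sigma_2,\dots,\sigma_m)$.
For $m=0$, the only Nikishin vector is $(1)$.

\section{Results about limits of Nikishin systems}
\label{sec:limits}
In this section, we introduce the closure of the set of Nikishin vectors and find operations that preserve it (Proposition \ref{prop:invariance}).
From these we obtain a bound for the number of zeros of linear forms (Proposition \ref{prop:zeros}) and a description of the non-degenerate elements of the closure (Theorem \ref{thm:structure}).

Let $\cN_m$ be the set of vectors $F=(F_0,\dots,F_m)$ of positive continuous functions on $(0,\infty)$ such that $F/F_0$ is a pointwise limit of discrete Nikishin vectors.
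We say that $F$ is \textit{non-degenerate} if $\sum_jp_jF_j\equiv0$, with polynomials $p_j$, only when all the $p_j$ are zero.
A vector $(\nu_1,\dots,\nu_m)$ of measures on $[0,\infty)$ is an \textit{extended Nikishin system} if $(1,\widehat\nu_1,\dots,\widehat\nu_m)$ is a non-degenerate element of $\cN_m$.

By \ref{S1}, the ratios $F_j/F_0$ are Stieltjes functions, and $\cN_m$ is \textit{closed}: it contains every vector of positive continuous functions that is a pointwise limit of its elements.
It is clearly invariant under multiplication by a common positive continuous function and under dilations of the variable.
By rescaling the generators, it is also invariant under multiplication of each component by its own positive constant.

We define the \textit{rotation}
\begin{equation}
RF=(F_1,\dots,F_m,F_0/x),\quad\text{with inverse}\quad R^{-1}F=(xF_m,F_0,\dots,F_{m-1}).
\end{equation}

\begin{proposition}
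\label{prop:invariance}
Let $F\in\cN_m$. Then:
\begin{enumerate}[label=(\alph*)]
\item $RF$ and $R^{-1}F$ belong to $\cN_m$;
\item if $c>0$ and $|i-j|=1$, the vector obtained by replacing $F_j$ with $F_j+cF_i$ belongs to $\cN_m$.
\end{enumerate}
\end{proposition}

\begin{proposition}
\label{prop:zeros}
Let $F\in\cN_m$ with $F_0=1$, let $\n=(n_0,\dots,n_m)\in\N^{m+1}$, and let $p_j$ be polynomials with $\deg p_j<n_j$.
Then $\sum_jp_jF_j$ either vanishes identically or has at most $|\n|-1$ zeros in $\Omega$, counted with multiplicity.
\end{proposition}

\begin{theorem}
\label{thm:structure}
Let $m\geq1$ and let $F\in\cN_m$ be non-degenerate.
\begin{enumerate}[label=(\alph*)]
\item There are constants $c_j,d_j\geq0$, a measure $\sigma$ on $(0,\infty)$ with infinite support, and a non-degenerate $\psi\in\cN_{m-1}$ with $\psi_0=1$, such that
\begin{equation}
\label{eq:structure}
\frac{F_j(x)}{F_0(x)}=c_j+\frac{d_j}{x}+\int\frac{\psi_{j-1}(y)\,\dd\sigma(y)}{x+y}\quad\text{for }1\leq j\leq m.
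\end{equation}
\item There is an invertible real matrix $C$ such that $CF=\omega\phi$, where $\omega$ is a positive function and $\phi$ is a classical Nikishin vector.
\end{enumerate}
Conversely, every classical Nikishin vector is a non-degenerate element of $\cN_m$.
\end{theorem}

Iterating (a) gives the usual hierarchy of a Nikishin system, with possible extra terms $c_j+d_j/x$ at each level.

Proposition \ref{prop:invariance}(a) is related to the formulas for ratios of Cauchy transforms used by Fidalgo Prieto and L\'opez Lagomasino \cite{FL1,FL2}, and its case $m=1$ is the classical fact that $1/(xf(x))$ is a Stieltjes function together with $f\not\equiv0$, used in a similar way in \cite{Kozhan}.
For classical Nikishin vectors whose generators have enough finite moments, Proposition \ref{prop:zeros} is \cite[Th.~1.1]{FL2}.
Our proof uses the same reduction step as theirs, with the rotation in place of their reordering of the generators.

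We need the following two lemmas.

\begin{lemma}
\label{lem:lift}
If $\Psi\in\cN_{m-1}$, $\sigma$ is a nonzero measure on $(0,\infty)$, and the integrals defining $\cC[\Psi,\sigma]$ converge, then $\cC[\Psi,\sigma]\in\cN_m$.
\end{lemma}
\begin{proof}
Absorbing $\Psi_0$ into $\sigma$, we can assume that $\Psi_0=1$.
If $\sigma$ has finite support, we approximate $\Psi$ by discrete Nikishin vectors.
If $\sigma$ is supported on a compact subinterval of $(0,\infty)$, we approximate it weakly by finitely supported measures on that interval.
In general, we restrict $\sigma$ to $[1/n,n]$ and let $n\to\infty$.
In each case we use that $\cN_m$ is closed.
\end{proof}

\begin{lemma}
\label{lem:peel}
Let $F\in\cN_m$ and $c_j=\lim_{x\to\infty}F_j(x)/F_0(x)$ for $1\leq j\leq m$.
If none of the functions $F_j-c_jF_0$ vanishes identically, then $(F_0,F_1-c_1F_0,\dots,F_m-c_mF_0)\in\cN_m$.
\end{lemma}
\begin{proof}
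Write $F_j/F_0=c_j+d_j/x+\widehat\rho_j$ as in \eqref{eq:Stieltjes}, and write $F/F_0=\lim_n\cC[\psi^{(n)},\sigma^{(n)}]$ with discrete Nikishin vectors.
Let $T>0$ not be a mass point of any $\rho_j$.
By \ref{S1}, if we restrict every $\sigma^{(n)}$ to $(0,T]$, the $j$-th component converges to $d_j/x+\int_{(0,T]}\dd\rho_j(y)/(x+y)$.
For large $T$ these limits are all positive, so they give an element of $\cN_m$.
Now let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:invariance}]
(a) Since $R^{m+1}F=F/x$, it is enough to treat $RF$.
We use induction on $m$, the case $m=0$ being trivial.
Let $m\geq1$.
Because $\cN_m$ is closed, we can assume that $F$ is the discrete Nikishin vector generated by $(\sigma_1,\dots,\sigma_m)$.

Put $f=F_1=\widehat\sigma_1$.
This rational function has simple poles on the negative axis and negative derivative elsewhere on the real line.
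Its zeros $-u_1,\dots,-u_l$ are simple and lie between consecutive poles.
Let $\chi$ be the discrete Nikishin vector generated by $(f\sigma_2,\sigma_3,\dots,\sigma_m)$, so that $\chi_{j-1}=\widehat{f\eta_{2,j}}$ for $2\leq j\leq m$.
By the induction hypothesis,
\[
\Theta(u)=R\chi(u)=\big(\chi_1(u),\dots,\chi_{m-1}(u),1/u\big)\in\cN_{m-1}.
\]
For $2\leq j\leq m$, partial fractions in $y$ give
\[
F_j(x)=\iint\frac{\dd\sigma_1(y)\,\dd\eta_{2,j}(v)}{(x+y)(y+v)}=\int\frac{f(x)-f(v)}{v-x}\,\dd\eta_{2,j}(v).
\]
Therefore,
\begin{equation}
\label{eq:key}
F_j(-u_i)=-\chi_{j-1}(u_i)\quad\text{for }1\leq i\leq l.
\end{equation}

We have $RF/f=(1,\Phi)$ with $\Phi=(F_2,\dots,F_m,1/x)/f$.
The poles of each $F_j$ are simple and are poles of $f$, so $\Phi$ has at most simple poles, at $0$ and at the points $-u_i$.
By \eqref{eq:key}, its residue at $-u_i$ is $\Theta(u_i)/|f'(-u_i)|$.
Its residue at $0$ is
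\[
\frac{(0,\dots,0,1)}{f(0)}=\frac{1}{f(0)}\lim_{u\to0}u\,\Theta(u).
\]
Let $\kappa$ be the mass of $\sigma_1$.
The mass of $\eta_{1,j}$ is $\int f\,\dd\eta_{2,j}=\lim_{u\to\infty}u\chi_{j-1}(u)$, so $\Phi(\infty)=\kappa^{-1}\lim_{u\to\infty}u\,\Theta(u)$.
The partial fraction expansion of $\Phi$ now shows that
\[
\frac{RF}{f}=\lim_{\varepsilon\to0^+}\cC[\Theta,\tau_\varepsilon],
\quad\text{where}\quad
\tau_\varepsilon=\frac{\varepsilon}{f(0)}\,\delta_\varepsilon+\sum_{i=1}^{l}\frac{\delta_{u_i}}{|f'(-u_i)|}+\frac{\delta_{1/\varepsilon}}{\kappa\,\varepsilon^{2}}.
\]
By Lemma \ref{lem:lift}, $RF\in\cN_m$.

(b) We use induction on $m\geq1$.
Finitely supported measures on $(0,\infty)$ are weakly dense among the finite measures on $[0,\infty]$.
Hence $F\in\cN_1$ exactly when $F_1/F_0$ is a nonzero Stieltjes function, and so $(F_0,F_1+cF_0)\in\cN_1$.
The ratio of the components of $R(F_0+cF_1,F_1)$ is $F_0/(xF_1)+c/x$, which is a Stieltjes function by (a).
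Using (a) again, $(F_0+cF_1,F_1)\in\cN_1$.

Let $m\geq2$ and suppose first that $i,j\geq1$.
We can again assume that $F=\cC[\psi,\sigma]$ is discrete.
The new vector is $\cC[\tilde\psi,\sigma]$, where $\tilde\psi$ is obtained by replacing $\psi_{j-1}$ with $\psi_{j-1}+c\psi_{i-1}$.
It belongs to $\cN_m$ by the induction hypothesis and Lemma \ref{lem:lift}.
If $\{i,j\}=\{0,1\}$, we apply $R^{-1}$, which moves $F_0$ and $F_1$ to positions $1$ and $2$, perform the operation there, and then apply $R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zeros}]
We use induction on $m$, the case $m=0$ being trivial.
Let $m\geq1$, $N=\max_jn_j\geq1$, $M=|\n|-N$, and let $k$ be the least index with $n_k=N$.
By Proposition \ref{prop:invariance}, $\phi=R^kF/F_k\in\cN_m$, and
\[
\frac{1}{F_k}\sum_jp_jF_j=\sum_jq_j\phi_j=:L,\quad\text{where }(q_0,\dots,q_m)=(p_k,\dots,p_m,xp_0,\dots,xp_{k-1}).
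\]
By the choice of $k$, all the $q_j$ have degree less than $N$.
By \ref{S2}, dividing by $F_k$ does not change the zeros in $\Omega$.
By \ref{S1} and Hurwitz's theorem, it is enough to bound the number of zeros of $L$, with the same $q_j$, when $\phi=\cC[\psi,\sigma]$ is a discrete Nikishin vector.

In that case $L$ is a rational function and $L(x)=O(x^{N-1})$ at infinity.
It has at most simple poles, at the points $-y$ with $y$ in the support of $\sigma$, with residues $K(y)\sigma(\{y\})$, where
\[
K(y)=\sum_{j=1}^{m}q_j(-y)\psi_{j-1}(y).
\]
This is a combination of the components of $R^{-k}\psi\in\cN_{m-1}$ whose coefficients are the polynomials $\pm p_i(-y)$, $i\neq k$.
By the induction hypothesis, either $K\equiv0$ or $K$ has at most $M-1$ zeros in $(0,\infty)$.

Suppose that $L\not\equiv0$ has at least $|\n|$ zeros in $\Omega$, and let $W$ be the monic polynomial having all the zeros of $L$ in $\Omega$ and no others.
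Then $W$ is real, $W(-y)$ has constant sign for $y>0$, and
\[
\frac{L(x)}{W(x)}=\int\frac{K(y)\,\dd\sigma(y)}{W(-y)\,(x+y)}=O\big(x^{-M-1}\big)\quad\text{as }x\to\infty.
\]
Hence $K\not\equiv0$ and $\int q(y)K(y)\,\dd\sigma(y)/W(-y)=0$ for every polynomial $q$ of degree less than $M$.
Take $q$ with a simple zero at each sign change of $K$ in $(0,\infty)$ and no other zeros.
Then $qK$ has constant sign, so $K$ vanishes on the support of $\sigma$.
This gives $L\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
(a) Write $F_j/F_0=c_j+d_j/x+\widehat\rho_j$ and $F/F_0=\lim_n\cC[\psi^{(n)},\sigma^{(n)}]$ with discrete Nikishin vectors, and put $\sigma=\rho_1$.
No ratio $F_j/F_0$ with $j\geq1$ is rational, so every $\rho_j$ has infinite support.
By \ref{S1}, $\psi^{(n)}_{j-1}\sigma^{(n)}\to\rho_j$ against continuous functions with compact support in $(0,\infty)$.

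Choose such a function $\xi\geq0$, supported in an interval $[1/T,T]$, with $\int\xi\,\dd\sigma>0$.
By \ref{S2}, $\psi^{(n)}_{j-1}\geq\psi^{(n)}_{j-1}(1)/T$ on that interval.
Therefore,
\[
\psi^{(n)}_{j-1}(1)\int\xi\,\dd\sigma^{(n)}\leq T\int\xi\,\psi^{(n)}_{j-1}\,\dd\sigma^{(n)},
\]
and the numbers $\psi^{(n)}_{j-1}(1)$ are bounded.
Along a subsequence, $\psi^{(n)}$ converges locally uniformly to a vector $\psi$ of Stieltjes functions, and $\rho_j=\psi_{j-1}\sigma$.
Since $\rho_j\neq0$, every $\psi_{j-1}$ is positive, so $\psi\in\cN_{m-1}$.

If $\sum_jp_j\psi_{j-1}\equiv0$, then $\sum_jp_j(-x)F_j/F_0$ is rational by Lemma \ref{lem:relation}.
As $F$ is non-degenerate, all the $p_j$ are zero.
Hence $\psi$ is non-degenerate.

(b) We use induction on $m$; the statement is trivial for $m=0$.
Put $\tilde F_j=F_j+\dots+F_m$.
This vector is non-degenerate, and it belongs to $\cN_m$ by Proposition \ref{prop:invariance}(b) applied for $j=m-1,\dots,0$.
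The ratios $\tilde F_j/\tilde F_0$ are at most $1$, so all the $d_j$ vanish in the representation \eqref{eq:structure} of $\tilde F$.
That is,
\[
\big(\tilde F_0,\tilde F_1-c_1\tilde F_0,\dots,\tilde F_m-c_m\tilde F_0\big)=\tilde F_0\,\cC[\psi,\sigma].
\]
By the induction hypothesis, $C'\psi=\omega'\phi'$ for an invertible matrix $C'$, a positive function $\omega'$, and a classical Nikishin vector $\phi'$.
Applying $C'$ to the last $m$ components above gives $\tilde F_0\,\cC[\phi',\omega'\sigma]$, and $\cC[\phi',\omega'\sigma]$ is a classical Nikishin vector.

Finally, let $\phi=\cC[\psi,\sigma_1]$ be a classical Nikishin vector.
By induction, $\psi$ is a non-degenerate element of $\cN_{m-1}$, and $\phi\in\cN_m$ by Lemma \ref{lem:lift}.
Suppose that $\sum_jp_j\phi_j\equiv0$.
By Lemma \ref{lem:relation}, the function $\sum_{j\geq1}p_j(-y)\psi_{j-1}(y)$ vanishes at infinitely many points of the support of $\sigma_1$.
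By Proposition \ref{prop:zeros}, it vanishes identically.
Hence $p_1=\dots=p_m=0$, and then $p_0=0$.
\end{proof}

\begin{corollary}
\label{cor:perfect}
Every extended Nikishin system $(\nu_1,\dots,\nu_m)$ with finite moments is perfect.
\end{corollary}
\begin{proof}
Let $\n\in\N^m$ and let $p_j$ be polynomials, not all zero, with $\deg p_j<n_j$.
Write $(1,\widehat\nu_1,\dots,\widehat\nu_m)=\lim_l\cC[\psi^{(l)},\sigma^{(l)}]$ with discrete Nikishin vectors.
By Proposition \ref{prop:zeros}, there are polynomials $q^{(l)}$ of degree less than $|\n|$, with coefficient vectors of length $1$, such that $q^{(l)}\sum_jp_j\psi^{(l)}_{j-1}\geq0$ on $(0,\infty)$.
Along a subsequence, $q^{(l)}\to q\neq0$.
By \ref{S1}, $\psi^{(l)}_{j-1}\sigma^{(l)}\to\nu_j$ against continuous functions with compact support in $[0,\infty)$.
So $q\sum_jp_j\nu_j$ is a positive measure, and it is nonzero by Lemma \ref{lem:relation} and non-degeneracy.
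Thus $\sum_j\int qp_j\,\dd\nu_j>0$, which shows that the moment matrix of $\n$ has trivial kernel.
\end{proof}

\section{Nikishin systems and branched continued fractions}
\label{sec:BCF}
Here we prove the two forms of our main result.
The first keeps the measures in their order and is an exact equivalence (Theorem \ref{thm:main}).
The second is about the space that they span and involves only classical Nikishin systems (Theorem \ref{thm:classical}).
We then restate the first in terms of recurrence relations (Corollary \ref{cor:Favard}).

\begin{theorem}
\label{thm:main}
Let $m\geq1$ and let $(M_{n,k})_{n\in\N}$, $0\leq k\leq m-1$, be real sequences with $M_{0,k}=1$.
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item there is a sequence $\alpha$ of positive numbers such that $M_{n,k}=S_n^{(m;k)}(\alpha)$ for all $n$ and $k$;
\item there are measures $\mu_0,\dots,\mu_{m-1}$ on $[0,\infty)$ such that $\int y^n\dd\mu_k(y)=M_{n,k}$ for all $n$ and $k$, and $(\mu_{m-1},\dots,\mu_0)$ is an extended Nikishin system.
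\end{enumerate}
\end{theorem}

For $m=1$, an extended Nikishin system is any measure on $[0,\infty)$ with infinite support and a convergent transform, so we recover the theorem of Stieltjes.

\begin{theorem}
\label{thm:classical}
If $(\nu_1,\dots,\nu_m)$ is an extended Nikishin system, then some invertible real matrix maps the vector of restrictions of the $\nu_j$ to $(0,\infty)$ to a classical Nikishin system.
Consequently, the following are equivalent for a vector space $V$ of real sequences indexed by $n\geq1$:
\begin{enumerate}[label=(\alph*)]
\item $V$ is spanned by $\big(S_n^{(m;k)}(\alpha)\big)_{n\geq1}$, $0\leq k\leq m-1$, for some sequence $\alpha$ of positive numbers;
\item $V$ is spanned by $\big(\int y^n\dd\eta_{1,j}(y)\big)_{n\geq1}$, $1\leq j\leq m$, for some classical Nikishin system $(\eta_{1,1},\dots,\eta_{1,m})$ of finite measures with finite moments.
\end{enumerate}
\end{theorem}

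Non-degeneracy will come from the following observation.

\begin{lemma}
\label{lem:nondeg}
If measures $\mu_0,\dots,\mu_{m-1}$ on $[0,\infty)$ have moments $S_n^{(m;k)}(\alpha)$ with all $\alpha_{k+m}>0$, then the vector $(1,\widehat\mu_{m-1},\dots,\widehat\mu_0)$ is non-degenerate.
\end{lemma}
\begin{proof}
Suppose that $p+\sum_kp_k\widehat\mu_k\equiv0$, and let $\nu$ be the signed measure $\sum_kp_k(-y)\mu_k$.
The difference $\sum_kp_k\widehat\mu_k-\widehat\nu$ is a polynomial.
So $\widehat\nu$ is a polynomial that tends to $0$ at $+\infty$, and $\nu=0$.
By \ref{B2}, all the $p_k$ are zero, and then so is $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Throughout the proof $t=-1/x$.

Firstly, we show that (a) implies (b).
Fix $N\in\N$ and let $\alpha^{[N]}$ be obtained from $\alpha$ by replacing $\alpha_{k+m}$ with $0$ for all $k\geq N$.
Define polynomials $h_k(t)$ by $h_k=1$ for $k\geq N-1$ and
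\[
h_{k-1}=h_k-\alpha_{k+m}\,t\,h_{k+m}\quad\text{for }k=N-1,\dots,0.
\]
They have constant term $1$ and satisfy \eqref{eq:EG} with coefficients $\alpha^{[N]}$.
Consider the vectors of functions of $x$
\[
H_k=(xh_{k-1},h_{k+m-1},\dots,h_k),\qquad0\leq k\leq N.
\]
Rescaling the components of $\cC[\psi,\delta_\varepsilon]$, for any discrete Nikishin vector $\psi$, shows that $(x+\varepsilon,1,\dots,1)\in\cN_m$.
Letting $\varepsilon\to0$, we get $H_N=(x,1,\dots,1)\in\cN_m$.
For $k<N$ we have $xh_{k-1}=xh_k+\alpha_{k+m}h_{k+m}$.
Therefore, writing $F=H_{k+1}$,
\begin{equation}
\label{eq:step}
H_k=R\big(F_0,\;F_0+\alpha_{k+m}F_1,\;F_2,\dots,F_m\big).
\end{equation}
By Proposition \ref{prop:invariance} and downward induction on $k$, $H_0\in\cN_m$.

It follows that, for $0\leq k\leq m-1$, the rational function $h_k/(xh_{-1})$ is a Stieltjes function.
It vanishes at infinity, so it equals $\widehat\mu_k^{[N]}$ for a finitely supported measure $\mu_k^{[N]}$ on $[0,\infty)$.
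Expanding at infinity and using \ref{B1}, we find that the moments of $\mu_k^{[N]}$ are $S_n^{(m;k)}(\alpha^{[N]})$.
For each fixed $n$, this equals $M_{n,k}$ when $N$ is large.
By Helly's theorem, along a subsequence all the probability measures $\mu_k^{[N]}$ converge weakly to measures $\mu_k$.
These have moments $M_{n,k}$, because the boundedness of higher moments gives uniform integrability.
Since $\cN_m$ is closed, $(1,\widehat\mu_{m-1},\dots,\widehat\mu_0)\in\cN_m$, and this vector is non-degenerate by Lemma \ref{lem:nondeg}.

Next, we show that (b) implies (a), by reversing \eqref{eq:step}.
Put $\gamma_{-1}=1$ and $\gamma_k=x\widehat\mu_k$ for $0\leq k\leq m-1$.
As $x\to+\infty$, each of the latter has the asymptotic expansion $\sum_nM_{n,k}t^n$.
Suppose that, for some $k\in\N$, we have functions $\gamma_{-1},\dots,\gamma_{k+m-1}$ with asymptotic expansions in powers of $t$ with constant term $1$, and that
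\[
G_k=(x\gamma_{k-1},\gamma_{k+m-1},\dots,\gamma_k)
\]
is a non-degenerate element of $\cN_m$.
This holds for $k=0$.
By Proposition \ref{prop:invariance},
\[
R^{-1}G_k=(x\gamma_k,x\gamma_{k-1},\gamma_{k+m-1},\dots,\gamma_{k+1})\in\cN_m.
\]
The ratios of the last $m$ components to the first one tend to $1,0,\dots,0$ at infinity, and $\gamma_{k-1}\not\equiv\gamma_k$ by non-degeneracy.
So, by Lemma \ref{lem:peel},
\[
\big(x\gamma_k,\;x(\gamma_{k-1}-\gamma_k),\;\gamma_{k+m-1},\dots,\gamma_{k+1}\big)\in\cN_m.
\]
In particular, $\gamma_{k-1}/\gamma_k-1$ is a nonzero Stieltjes function.
By \ref{S2}, the limit
\[
\alpha_{k+m}=\lim_{x\to+\infty}x\big(\gamma_{k-1}(x)-\gamma_k(x)\big)
\]
is positive, and it is finite because of the asymptotic expansions.
Set $\gamma_{k+m}=x(\gamma_{k-1}-\gamma_k)/\alpha_{k+m}$.
This function has an asymptotic expansion with constant term $1$, and $G_{k+1}$ is a non-degenerate element of $\cN_m$.
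The construction therefore continues indefinitely.
The expansions of the $\gamma_k$ satisfy \eqref{eq:EG}, and (a) follows from \ref{B1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
By Theorem \ref{thm:structure}(a), the restriction of $\nu_j$ to $(0,\infty)$ is $\psi_{j-1}\sigma$, where $\sigma$ has infinite support and $\psi\in\cN_{m-1}$ is non-degenerate.
By Theorem \ref{thm:structure}(b), which is trivial when $\psi$ has one component, $C\psi=\omega\phi$ for a classical Nikishin vector $\phi$, generated by $(\sigma_2,\dots,\sigma_m)$ say.
Then $C$ maps the vector of restrictions to the classical Nikishin system generated by $(\omega\sigma,\sigma_2,\dots,\sigma_m)$.

Masses at the origin do not affect the moments of order $n\geq1$, so Theorem \ref{thm:main} now shows that (a) implies (b).
Conversely, a classical Nikishin system is an extended one by Theorem \ref{thm:structure}.
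We normalise its measures to have mass $1$ and apply Theorem \ref{thm:main}.
\end{proof}

The origin cannot be included in Theorem \ref{thm:classical}, even if we allow the first generator to have a mass there.
Let $\sigma$ be Lebesgue measure on $[1,2]$, and put $\nu_1=\sigma$ and $\nu_2=\widehat\sigma\,\sigma+\delta_0$.
Adding $F_0/x$ to the last component of $F$ is, after a rotation, an operation of Proposition \ref{prop:invariance}(b).
So $(\nu_1,\nu_2)$ is an extended Nikishin system, and it corresponds to a $2$-branched S-fraction with positive coefficients.
Suppose that $c\nu_1+d\nu_2=\widehat\tau\,(a\nu_1+b\nu_2)$ for a measure $\tau$ on $[0,\infty)$ and constants with $ad\neq bc$.
Comparing the masses at the origin gives $b\neq0$ and $\widehat\tau(0)=d/b$.
On the other hand, $\widehat\tau\,(a+b\widehat\sigma)=c+d\widehat\sigma$ on $[1,2]$, and hence on $(0,\infty)$.
Letting $x\to0$ gives $ad=bc$, a contradiction.

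An infinite $(m+2)$-banded unit-lower-Hessenberg matrix $\mathrm H=(h_{n,k})$ defines monic polynomials by $P_0=1$ and $P_{n+1}=xP_n-\sum_{k\leq n}h_{n,k}P_k$, and these polynomials determine $\mathrm H$.
A \textit{positive bidiagonal factorisation} of $\mathrm H$ is a product $\mathrm H=\mathrm L_1\cdots\mathrm L_m\mathrm U$.
Here each $\mathrm L_i$ is lower bidiagonal with unit diagonal and positive subdiagonal, and $\mathrm U$ is upper bidiagonal with positive diagonal and unit superdiagonal.
By \cite[Prop.~8.2]{PSZ} and \cite[Prop.~4.4]{Lima}, the matrix of the polynomials in \ref{B2} is a product of this shape, whose free entries are the numbers $\alpha_{k+m}$, each occurring once.
Theorem \ref{thm:main} and Corollary \ref{cor:perfect} thus give the following theorem of Favard type.

\begin{corollary}
\label{cor:Favard}
The matrix $\mathrm H$ has a positive bidiagonal factorisation if and only if $(P_n)_{n\in\N}$ is $m$-orthogonal with respect to measures $(\mu_0,\dots,\mu_{m-1})$ with finite moments such that $(\mu_{m-1},\dots,\mu_0)$ is an extended Nikishin system.
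In that case, every multi-index is normal for these measures.
\end{corollary}

\section{Nikishin systems of Meijer G-functions}
\label{sec:Meijer}
In this section, we find exactly when the moment sequences of \cite[\S 8]{Lima} come from an extended Nikishin system (Theorem \ref{thm:Meijer}), and we deduce the AT property for all multi-indices (Corollary \ref{cor:AT}).

Let $r\geq1$, $0\leq s\leq r$, $1\leq\lambda_1<\dots<\lambda_s\leq r$, and $a_1,\dots,a_r,b_1,\dots,b_s>0$.
For $0\leq k\leq r-1$, put
\begin{equation}
\label{eq:moments}
a_i^{(k)}=\begin{cases}a_i+1&\text{if }i\leq k,\\a_i&\text{if }i>k,\end{cases}
\qquad
b_j^{(k)}=\begin{cases}b_j+1&\text{if }\lambda_j\leq k,\\b_j&\text{if }\lambda_j>k,\end{cases}
\qquad
M_{n,k}=\frac{\prod_{i=1}^{r}\big(a_i^{(k)}\big)_n}{\prod_{j=1}^{s}\big(b_j^{(k)}\big)_n}.
\end{equation}
Lima \cite[Th.~5.5, Cor.~5.7]{Lima} found an explicit real sequence $\alpha$ such that $M_{n,k}=S_n^{(r;k)}(\alpha)$.
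He also showed \cite[Prop.~5.6, Eq.~(8.1)]{Lima} that its terms are all positive if and only if
\begin{equation}
\label{eq:conditions}
b_j>\begin{cases}a_i&\text{if }i\leq\lambda_j,\\a_i-1&\text{if }i>\lambda_j,\end{cases}
\qquad\text{for all }1\leq i\leq r\text{ and }1\leq j\leq s.
\end{equation}
Let $I=(0,1)$ if $s=r$ and $I=(0,\infty)$ if $s<r$.
When \eqref{eq:conditions} holds, $M_{n,k}$ is the $n$-th moment of the weight
\begin{equation}
\label{eq:weights}
w_k(x)=\frac{\prod_j\Gamma\big(b_j^{(k)}\big)}{\prod_i\Gamma\big(a_i^{(k)}\big)}\;\frac1x\;
G^{\,r,0}_{s,r}\!\left(\left.\begin{matrix}b_1^{(k)},\dots,b_s^{(k)}\\a_1^{(k)},\dots,a_r^{(k)}\end{matrix}\,\right|\,x\right),\qquad x\in I.
\end{equation}
Comparing Mellin transforms, $w_k$ is the density of a product of $r$ independent random variables.
These are beta variables with parameters $\big(a_{\lambda_j}^{(k)},\,b_j-a_{\lambda_j}\big)$, for $1\leq j\leq s$, and gamma variables with shape $a_i^{(k)}$, for $i\notin\{\lambda_1,\dots,\lambda_s\}$.
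In particular, $w_k$ is positive and continuous on $I$.

\begin{theorem}
\label{thm:Meijer}
The sequences in \eqref{eq:moments} are the moments of measures $\mu_0,\dots,\mu_{r-1}$ for which $(\mu_{r-1},\dots,\mu_0)$ is an extended Nikishin system if and only if \eqref{eq:conditions} holds.
In that case:
\begin{enumerate}[label=(\alph*)]
\item we can take $\dd\mu_k=w_k(x)\,\dd x$ on $I$;
\item $(w_{r-1},\dots,w_0)/w_{r-1}$ is the restriction to $I$ of a non-degenerate element of $\cN_{r-1}$;
\item the span of these measures has a basis that is a classical Nikishin system.
\end{enumerate}
\end{theorem}

By (b), the ratios $w_k/w_{r-1}$ extend to Stieltjes functions with the hierarchical representation \eqref{eq:structure}.
For $r=2$ this says that $w_0/w_1$ is a Stieltjes function, which is the form taken by the Nikishin property for two weights.

\begin{proof}
Suppose that such measures exist.
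By Theorem \ref{thm:main}, $M_{n,k}=S_n^{(r;k)}(\alpha')$ for a positive sequence $\alpha'$.
In \eqref{eq:EG}, the number $\alpha_{k+r}$ is the coefficient of $t$ in $g_k-g_{k-1}$, and, if it is nonzero, then $g_{k+r}$ is determined by $g_k$ and $g_{k-1}$.
The series $g_{-1},\dots,g_{r-1}$ are the same for $\alpha$ and $\alpha'$, so $\alpha=\alpha'$ by induction on $k$.
Hence \eqref{eq:conditions} holds.

Now assume \eqref{eq:conditions} and let $\dd\mu_k=w_k\,\dd x$.
If $s=r$, these measures have compact support, so they are determined by their moments, and (a) follows from Theorem \ref{thm:main}.

If $s<r$, the moment problems may be indeterminate, and we use a limit instead.
For $\beta>\max_ia_i$, put $\tilde b_{\lambda_j}=b_j$ for $1\leq j\leq s$, and $\tilde b_i=\beta$ for the other $r-s$ indices $i$.
The parameters $(a_1,\dots,a_r;\tilde b_1,\dots,\tilde b_r)$ satisfy \eqref{eq:conditions} with $s=r$, so their measures $(\tilde\mu_{r-1},\dots,\tilde\mu_0)$ form an extended Nikishin system.
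A beta variable with parameters $\big(a_i^{(k)},\beta-a_i\big)$, multiplied by $\beta$, converges in law to a gamma variable with shape $a_i^{(k)}$ as $\beta\to\infty$.
Therefore, the dilation of $\tilde\mu_k$ by the factor $\beta^{r-s}$ converges weakly to $\mu_k$.
Since $\cN_r$ is closed and invariant under dilations, $(1,\widehat\mu_{r-1},\dots,\widehat\mu_0)\in\cN_r$.
This vector is non-degenerate by Lemma \ref{lem:nondeg}, which proves (a).

By Theorem \ref{thm:structure}(a), $w_{r-1-j}=\psi_jw_{r-1}$ almost everywhere on $I$, for a non-degenerate $\psi\in\cN_{r-1}$.
By continuity this holds everywhere on $I$, which is (b).
The measures have no mass at the origin, so (c) follows from Theorem \ref{thm:classical}.
\end{proof}

The change of basis in (c) cannot be omitted in general.
Let $s=0$, $r\geq3$, and $a_i>a_1+1$ for all $i\geq2$.
As $x\to0$, $w_0$ is asymptotic to a positive multiple of $x^{a_1-1}$, while each of $w_1,\dots,w_{r-1}$ is asymptotic to a positive multiple of $x^{a_1}$.
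So the representation \eqref{eq:structure} of $(w_{r-1},\dots,w_0)$ has $d_{r-1}>0$ and $d_1=0$.
The measure representing $w_0/w_{r-1}$ is then not absolutely continuous with respect to the one representing $w_{r-2}/w_{r-1}$.

\begin{corollary}
\label{cor:AT}
Assume \eqref{eq:conditions} and let $\n=(n_0,\dots,n_{r-1})\in\N^r$.
If $p_k$ are polynomials, not all zero, with $\deg p_k<n_k$, then $\sum_kp_kw_k$ has at most $|\n|-1$ zeros in $I$, counted with multiplicity.
Moreover, $\n$ is normal, and the zeros of $P_{\n}$ are all simple and lie in $I$.
\end{corollary}
\begin{proof}
The first claim follows from Theorem \ref{thm:Meijer}(b) and Proposition \ref{prop:zeros}, and normality follows from Corollary \ref{cor:perfect}.
Suppose that $P_{\n}$ has only $N<|\n|$ sign changes in $I$.
Choose a multi-index $\n'\leq\n$ with $|\n'|=N+1$, and a nonzero form $L=\sum_kp_kw_k$, with $\deg p_k<n'_k$, that vanishes at these $N$ points.
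By the first claim, these zeros of $L$ are simple and there are no others in $I$.
So $P_{\n}L$ has constant sign on $I$, which contradicts $\int_IP_{\n}L\,\dd x=0$.
\end{proof}

\section*{Final remarks}
Theorem \ref{thm:main} applies to every branched S-fraction with positive coefficients.
In particular, it covers the ratios of contiguous ${}_{r+1}F_s$ series in \cite[Th.~5.5]{Lima} throughout the positivity range of \cite[Prop.~5.6]{Lima}, and not only in the case $a_{r+1}=1$ treated above.
When the moment problems are indeterminate, it provides one solution with the Nikishin structure and makes no claim about the others.

Two questions are not settled here.
The constants $c_j$ and $d_j$ in \eqref{eq:structure} are not arbitrary, and we have not described the admissible ones by explicit inequalities; this is why extended Nikishin systems are defined through limits.
Also, the necessity in Theorem \ref{thm:Meijer} concerns the measures in their given order.
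We have not determined whether the span of the weights can have some other Nikishin basis for parameters that do not satisfy \eqref{eq:conditions} under any relabelling.

\end{document}
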